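\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[compress,sort]{cite}

\newcommand{\dz}{\partial_z}
\newcommand{\dt}{\partial_t}
\newcommand{\dvh}{\mathrm{div}_h\,}
\newcommand{\crlh}{\mathrm{curl}_h\,}
\newcommand{\nh}{\nabla_h}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\ii}{\mathrm i}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

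\title{The quasi-geostrophic limit for inviscid flows in a channel domain:
Arbitrary Burger number and general data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid rotating Boussinesq equations in a channel with impermeable walls, when the Rossby and Froude numbers are small and comparable. For ill-prepared $H^3$ data, Bardos, Liu, and Titi obtained a uniform life span and convergence along a subsequence when the two numbers are equal. We prove a uniform life span for every ratio of the two numbers and all data in $H^s$, $s>5/2$, with no extra condition at the walls. The solutions are uniformly bounded in $L^q_tW^{1,\infty}_x$ for $q<\infty$ and in $L^\infty_tH^\alpha_x$ for $\alpha<3/2$. The exponent $3/2$ is optimal whenever the ratio differs from one, because the fast waves create a boundary layer. The whole family converges, and its slow part solves the classical quasi-geostrophic equations, with no fast waves correction. For all but countably many ratios, the approximation holds for as long as the quasi-geostrophic solution is regular.

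\bigskip
{\noindent\bf Keywords:} Quasi-geostrophic approximation, singular limit, Burger number, ill-prepared data, inviscid boundary layer, potential vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a rotating, linearly stratified, ideal fluid fill the channel $\Omega:=\T^2\times(0,h)$, where $\T^2=(\mathbb R/\mathbb Z)^2$, with coordinates $(x,z)$. Write $u=(v,w)$ for the velocity, with horizontal part $v$, and write $p$ and $\theta$ for the pressure and the rescaled buoyancy deviation. The quasi-geostrophic regime is the one in which
\begin{itemize}
\item the Rossby number is small, $\mathrm{Ro}=\ep\ll1$;
\item the Froude number is of the same order, $\mathrm{Fr}=\ep/\mu$, with $\mu>0$ fixed.
\end{itemize}
Thus $\mu$ is the ratio of the buoyancy frequency to the Coriolis parameter, and $\mu^2$ is the Burger number. The equations for $U=(v,w,\theta)$ are
\begin{subequations}\label{sys}
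\begin{gather}
\dt v+u\cdot\nabla v+\ep^{-1}(v^\perp+\nh p)=0,\\
\dt w+u\cdot\nabla w+\ep^{-1}(\dz p-\mu\theta)=0,\\
\dt\theta+u\cdot\nabla\theta+\ep^{-1}\mu w=0,\\
\dvh v+\dz w=0,\qquad w|_{z=0,h}=0,
\end{gather}
\end{subequations}
where $v^\perp=(-v_2,v_1)$. We are concerned with the limit $\ep\to0^+$.

Bourgeois and Beale \cite{BB} justified the quasi-geostrophic approximation in a channel for well-prepared data whose leading-order buoyancy vanishes at the walls. General data in a domain without boundary were treated by Embid and Majda \cite{EM}, using Schochet's averaging method \cite{Sch}. They showed that the fast waves do not affect the slow limit there. See also Babin, Mahalov, and Nicolaenko \cite{BMN}.

The closest work to ours is that of Bardos, Liu, and Titi \cite{BLT}, who allow both walls and general data, for $\mu=1$. They introduce the generalized potential vorticity, which for arbitrary $\mu$ reads
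\begin{equation}\label{def:pv}
\Phi(U):=\crlh v+\mu^{-1}\dz\theta,\qquad
\Psi(U):=\mu\nh^\perp\theta+\nh w-\dz v .
\end{equation}
They prove a uniform $H^3$ bound on a short time interval. They also prove convergence of a subsequence to a system in which the potential vorticity is forced by a resonance term, the fast waves correction. Uniqueness of the limit is left open in \cite[Remark 1]{BLT}.

In this paper we remove the restriction $\mu=1$, lower the regularity to the classical range $s>5/2$, identify the limit uniquely, and determine how long the approximation lasts. To our knowledge, no uniform life span was previously known for $\mu\ne1$ and general data in a channel.

\subsection{Fast waves and the boundary layer}

With $c:=\mu^2-1$, the linear part of \eqref{sys} gives
\begin{equation}\label{eq:lin}
\dt\Phi=0,\qquad \dt\Psi+\ep^{-1}(\Psi+c\nh w)^\perp=0,\qquad \Delta w=\dvh\Psi .
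\end{equation}
For $\mu=1$ the singular term is a rotation, which commutes with all derivatives. This is the mechanism of \cite{BLT}. For $\mu\neq1$ the waves are dispersive. The mode with horizontal and vertical wave numbers $k$ and $n\ne0$ has frequency $\omega(k,n)/\ep$, where
\begin{equation}\label{def:omega}
\omega(k,n):=\sqrt{1+c\kappa},\qquad \kappa:=\frac{|k|^2}{|k|^2+n^2}.
\end{equation}
The trace of $\Psi$ on a wall, however, still rotates with frequency $1/\ep$. Modes with $|n|\ll\ep^{-1/2}$ fall out of phase with the trace, and a layer of thickness $\sqrt\ep$ forms. As we will show, uniform $H^3$ estimates are then false.

A related difficulty is known without rotation. Desjardins, Lannes, and Saut \cite{DLS} obtain uniform estimates under conditions on the normal derivatives at the walls. Klein and Liu \cite{KL} observe that a boundary layer appears without these conditions, and they solve a formally derived layer system in an analytic class.

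We do not construct a layer profile. We combine horizontal energy estimates with a separate Lipschitz bound, a scheme used by Masmoudi and Rousset \cite{MR} for the inviscid limit. The vertical transport is removed by a semi-Lagrangian coordinate, a variant of the isopycnal coordinates used, for instance, in \cite{Fra}. We then propagate exactly half a vertical derivative of $\Psi$ in the Besov sense, which is all that a function with a jump possesses. This misses the Lipschitz bound by a logarithm. The logarithm is recovered by dispersion for vertical frequencies below $\ep^{-1/2}$, through an $L^4$ argument in the manner of Zygmund and Bourgain \cite{Zyg,Bou}, and by transport estimates above that scale.

\subsection{Main results}

Let $\HH$ be the space of $U\in L^2(\Omega)^4$ with $\operatorname{div}u=0$ and $w|_{z=0,h}=0$. Put $\HH^s:=\HH\cap H^s(\Omega)^4$, and denote by $U^\ep$ the solution of \eqref{sys} with datum $U_\ini$.

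\begin{thm}[Uniform-in-$\ep$ estimate]\label{thm:uniform}
Let $\mu>0$, $s>5/2$, and $M>0$. There is $T>0$ such that, for all $\ep\in(0,1]$ and all $U_\ini\in\HH^s$ with $\norm{U_\ini}{H^s}\le M$, the solution exists in $L^\infty(0,T;\HH^s)$ and
\begin{equation}\label{est:main}
\sup_{0\le t\le T}\norm{U^\ep(t)}{H^\alpha}+\norm{\nabla U^\ep}{L^q(0,T;L^\infty)}\le C_{\alpha,q}
\qquad(\alpha<3/2,\ q<\infty).
\end{equation}
The constants do not depend on $\ep$, and depend on the datum only through $M$.
\end{thm}
\begin{proof}See section \ref{sec:uniform}.\end{proof}

To describe the limit, let $\mathbb P$ be the orthogonal projection of $L^2(\Omega)^4$ onto $\HH$. The operator $\mathcal LU:=\mathbb P(v^\perp,-\mu\theta,\mu w)$ is bounded and skew-adjoint on $\HH$. Set $E(\tau):=e^{-\tau\mathcal L}$, and let $\Pi$ be the orthogonal projection onto $\ker\mathcal L$. On $\HH^1$ define
\begin{gather*}
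b(U_1,U_2,U_3):=\int_\Omega(u_1\cdot\nabla U_2)\cdot U_3,\\
\bar b(V_1,V_2,V_3):=\lim_{\tau_0\to\infty}\frac1{\tau_0}\int_0^{\tau_0}b(E(\tau)V_1,E(\tau)V_2,E(\tau)V_3)\,d\tau .
\end{gather*}
A solution of the \emph{limit system} is a function $V\in C([0,T];\HH)\cap L^\infty(0,T;\HH^1)$ such that
\begin{equation}\label{sys:limit}
\frac d{dt}\langle V,Z\rangle+\bar b(V,V,Z)=0\quad\text{for all }Z\in\HH^1,\qquad V(0)=U_\ini .
\end{equation}
The classical quasi-geostrophic system for $U_g=(v_g,0,\theta_g)=(\nh^\perp p_g,0,\mu^{-1}\dz p_g)$ is
\begin{equation}\label{sys:qg}
\begin{gathered}
(\dt+v_g\cdot\nh)(\Delta_hp_g+\mu^{-2}\dz^2p_g)=0\quad\text{in }\Omega,\\
(\dt+v_g\cdot\nh)\theta_g=0\quad\text{on }\{z=0,h\},\qquad U_g(0)=\Pi U_\ini .
\end{gathered}
\end{equation}

\begin{thm}[Convergence theory]\label{thm:conv}
Let $\mu>0$, $s>5/2$, $U_\ini\in\HH^s$, and let $T$ be any time for which \eqref{est:main} holds for all small $\ep$. Then \eqref{sys:limit} has exactly one solution $V$ on $[0,T]$, and, as $\ep\to0^+$,
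\[
U^\ep-E(t/\ep)V\to0\qquad\text{in }C([0,T];H^\alpha(\Omega)),\quad \alpha<3/2 .
\]
The slow part $U_g:=\Pi V$ solves \eqref{sys:qg}. Moreover, $\Pi U^\ep\to U_g$ in the same spaces, and $U^\ep\rightharpoonup U_g$ weakly in $L^2((0,T)\times\Omega)$.
\end{thm}
\begin{proof}See sections \ref{sec:compact} and \ref{sec:nonlin}.\end{proof}

\begin{remark}
For $\mu=1$ and $s=3$, all the limits in \cite[Theorem 1.2]{BLT} are determined by $V$, so no subsequence is needed there. Furthermore, the fast waves correction $N_\Phi$ of \cite{BLT} is identically zero; see Remark \ref{rk:zero}.
\end{remark}

Call $\mu$ \emph{nonresonant} if no three values of \eqref{def:omega}, with $k\in2\pi\mathbb Z^2$ and $0\ne n\in(\pi/h)\mathbb Z$, satisfy $\omega_1+\omega_2=\omega_3$. All values lie between $1$ and $\mu$, and they differ from $\mu$ if $\mu\ne1$. Hence every $\mu\in[1/2,2]$ is nonresonant, as is well known \cite{SW}. Each function $\mu\mapsto\omega_1+\omega_2-\omega_3$ is analytic and equals $1$ at $\mu=1$, so only countably many $\mu$ are resonant. With $\Lambda:=(1-\Delta_h)^{1/2}$, let $\cH^\beta$ be the space normed by $\norm{\Lambda^\beta\,\cdot\,}{H^1(\Omega)}$.

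\begin{thm}[Life span]\label{thm:life}
Let $\mu>0$, $s>5/2$, $U_\ini\in\HH^s$, and suppose that \eqref{sys:qg} has a solution in $L^\infty(0,T;H^s)$, where $T<\infty$ is arbitrary. Assume that either
\begin{itemize}
\item[(a)] $\mu$ is nonresonant, or
\item[(b)] \eqref{sys:limit} has a solution in $L^\infty(0,T;\cH^a)$ for some $a>3/2$.
\end{itemize}
Then, for all small $\ep$, $U^\ep$ exists on $[0,T]$ and satisfies \eqref{est:main}.
\end{thm}
\begin{proof}See section \ref{sec:life}.\end{proof}

Conversely, \eqref{est:main} passes to the weak limit $U_g$. It therefore cannot hold up to a time at which $\int_0^t\norm{\nabla U_g}{L^\infty}$ diverges. The last result shows that the Sobolev exponent in \eqref{est:main} is optimal.

\begin{thm}[Boundary layer]\label{thm:layer}
Let $\mu\ne1$. Let $U_\ini\in\HH$ be smooth, with $\Psi(U_\ini)$ not constant on $\{z=0\}$; for example, $v=(0,z\sin2\pi x_1)$ and $w=\theta=0$. Then, for $T$ as in Theorem \ref{thm:uniform}, every $t_0\in(0,T]$, and every $\alpha>3/2$,
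\[
\liminf_{\ep\to0^+}\ \ep^{(2\alpha-3)/4}\int_0^{t_0}\norm{U^\ep(t)}{H^\alpha}\,dt>0 .
\]
In particular, the $H^3$ norm reaches at least the order $\ep^{-3/4}$.
\end{thm}
\begin{proof}See section \ref{sec:layer}.\end{proof}

We do not treat variable stratification or curved walls, and we do not decide whether solutions of \eqref{sys:qg} or \eqref{sys:limit} can blow up.

\bigskip
Section \ref{sec:prelim} contains the function spaces, the weak form of \eqref{sys:qg}, and the linear analysis. Section \ref{sec:uniform} establishes the uniform estimates, section \ref{sec:conv} the convergence and the life span, and section \ref{sec:layer} the lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and three lemmas}

For fixed $\ep$ we use the classical local theory in $\HH^s$, $s>5/2$. There is a unique local solution, whose existence time and $H^s$ bound depend only on upper bounds for $\ep^{-1}$ and $\norm{U_\ini}{H^s}$. On $[0,t]$, its $H^s$ norm is bounded in terms of these quantities, $t$, and $\int_0^t\norm{\nabla U}{L^\infty}$. Hence it continues, and stays smooth if it is smooth initially, while this integral is finite. See \cite{KatoLai,Fer,Dut} for the Euler equations. Here $\theta$ is estimated like a velocity component, and the singular terms form an operator bounded on every $\HH^s$. Also, $\mathbb P$ is bounded on every $H^s$, so smooth fields are dense in $\HH^s$.

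Set $\sigma:=\min\{s-1,2\}$ and fix
\begin{equation}\label{def:exponents}
3/2<a<\sigma,\qquad r:=a-1/2,\qquad 1<\rho<r .
\end{equation}
The sign $\lesssim$ hides constants that depend only on $\mu$, $h$, and such exponents. A repeated index $i$ is summed over $1,2$. We write $\norm{\cdot}{q,\beta}$ for the norm of $L^q_zH^\beta_x$.

Functions on $\Omega$ will be extended, evenly or oddly in $z$, to $\T^3:=\T^2\times(\mathbb R/2h\mathbb Z)$, whose Fourier variables are $(k,n)$. Put $\delta_yg(x,z):=g(x,z+y)-g(x,z)$. Let $\Delta_j$, $j\ge-1$, be the horizontal Littlewood--Paley blocks, with $\Delta_{-1}$ the horizontal mean. For $l\ge0$, let $P_l$ be a smooth vertical cut-off with symbol $\psi(2^{-l}n)$, where $\psi=1$ on $[-1,1]$ and $\operatorname{supp}\psi\subset[-2,2]$, and let $\pi_l:=P_{l+1}-P_l$. Define
\begin{gather*}
\norm{g}{G}:=\norm{g}{2,r+1/2}+\norm{\dz g}{2,r-1/2},\\
\norm{\phi}{X}:=\norm{\phi}{2,r}+\sup_{0<y\le h}y^{-1/2}\norm{\delta_y\phi}{2,r},\qquad
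\norm{\phi}{Y}:=\sup_j2^{j\rho}\norm{\Delta_j\phi}{\infty,0}.
\end{gather*}
The norm of $G$ is taken on $\Omega$, so that $G=\cH^{a-1}\supset H^{s-1}(\Omega)$. In the norm of $X$, and under $P_l$ and $\pi_l$, the function $\phi$ is \emph{extended oddly}. It need not vanish at the walls.

We use three standard facts on $\T^2$ \cite[Chapter 2]{BCD}. The space $B^\rho_{2,\infty}$ is an algebra with $H^r\subset B^\rho_{2,\infty}\subset L^\infty$. For $\beta>1$,
\begin{equation}\label{moser}
\norm{g\phi}{H^\beta}+\norm{g\nh\phi}{H^{\beta-1}}\lesssim\norm{g}{L^\infty}\norm{\phi}{H^\beta}+\norm{\phi}{L^\infty}\norm{g}{H^\beta}.
\end{equation}
Finally, $H^{\beta_1}\cdot H^{\beta_2}\subset L^2$ if $\beta_1,\beta_2\ge0$ and $\beta_1+\beta_2>1$.

\begin{lm}\label{lm:product}
One has $G\subset X\cap Y\cap L^\infty_zH^r_x$, $Y\subset L^\infty$, and $X\subset H^\nu(\Omega)$ for $\nu<1/2$. Moreover,
\begin{gather}
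2^{l/2}\norm{\pi_l\phi}{2,r}+2^{jr}\norm{\pi_l\Delta_j\phi}{\infty,0}+2^{jr}\norm{P_0\Delta_j\phi}{\infty,0}\lesssim\norm{\phi}{X},\label{blocks}\\
\norm{g\phi}{X}\lesssim\norm{g}{G}(\norm{\phi}{X}+\norm{\phi}{L^\infty}),\qquad
\norm{g\phi}{Y}\lesssim\norm{g}{G}\norm{\phi}{Y}.\label{product}
\end{gather}
\end{lm}
\begin{proof}
The kernel of $\pi_l$ has mean zero and scale $2^{-l}$. Together with Bernstein's inequality in $z$, this gives \eqref{blocks}. Summing over $l$ yields $X\subset H^\nu$, and also $X\subset L^q_zH^r_x$ for every $q<\infty$.

For each horizontal Fourier coefficient, $\norm{g_k}{L^\infty}^2\lesssim\langle k\rangle\norm{g_k}{L^2}^2+\langle k\rangle^{-1}\norm{\dz g_k}{L^2}^2$. Hence $\norm{g}{\infty,r}\lesssim\norm gG$. Since $Y=L^\infty_zB^\rho_{2,\infty}$, all the claims about $Y$ follow.

Extend $g$ evenly. Interpolating between $\norm{\delta_yg_k}{L^2}\le2\norm{g_k}{L^2}$ and $\norm{\delta_yg_k}{L^2}\le y\norm{\dz g_k}{L^2}$ gives
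\begin{equation}\label{diff}
\norm{\delta_yg}{2,r-\beta}\lesssim y^{1/2+\beta}\norm gG,\qquad 0\le\beta\le1/2 .
\end{equation}
Up to sign, the differences of the odd and even extensions agree outside a $y$-neighborhood of the walls. That neighborhood contributes $O(y^{1/2}\norm g{\infty,r})$, so $G\subset X$.

The odd extension of $g\phi$ is the product of the even extension of $g$ and the odd extension of $\phi$. Take $0<\beta<r-1$, $q_1=2+4\beta$, and $1/q_1+1/q_2=1/2$. By \eqref{moser},
\[
\norm{\delta_y(g\phi)}{2,r}\lesssim\norm g{\infty,r}\norm{\delta_y\phi}{2,r}+\norm\phi{L^\infty}\norm{\delta_yg}{2,r}+\norm\phi{q_2,r}\norm{\delta_yg}{L^{q_1}_zL^\infty_x}.
\]
The last factor is $O(y^{1/2}\norm gG)$, by interpolation between \eqref{diff} and the $L^\infty$ bound. This proves \eqref{product}.
\end{proof}

\begin{lm}\label{lm:comm}
Let $1\le\beta\le r+1$, and let $m$ be a horizontal multiplier whose symbol satisfies $|\nabla m(k)|\lesssim\langle k\rangle^{\beta-1}$. Then, on $\T^2$,
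\begin{gather*}
\norm{[v\cdot\nh,m]\phi}{L^2}\lesssim\norm{\nh v}{H^r}\norm\phi{H^\beta},\\
\norm{[v\cdot\nh,\Delta_j]\phi}{L^2}\lesssim2^{-j\rho}\norm{\nh v}{H^r}\norm\phi{B^\rho_{2,\infty}}.
\end{gather*}
\end{lm}
\begin{proof}
We have $|m(k)-m(k')|\lesssim|k-k'|(\langle k'\rangle^{\beta-1}+\langle k-k'\rangle^{\beta-1})$. Apply $H^r\cdot L^2\subset L^2$ and $H^{r+1-\beta}\cdot H^{\beta-1}\subset L^2$ to the functions whose Fourier coefficients are the moduli of those of $v$ and $\phi$. This gives the first bound. For the second, use the first with $m=2^{j\beta}\Delta_j$, taking $\beta=r$ for the frequencies of $\phi$ below $2^j$ and $\beta=1$ for the others.
\end{proof}

\begin{lm}\label{lm:divcurl}
Let $U$ and $\vartheta$ be smooth on $\overline\Omega$, with $w=0$ and $\theta=\vartheta$ on the walls, and put $d:=\dvh v+\dz w$. Then, for $\beta\ge0$,
\[
\norm{\nabla U}{2,\beta}\lesssim\norm{\Psi(U),\Phi(U),d,\nabla\vartheta}{2,\beta}.
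\]
\end{lm}
\begin{proof}
Since $\Lambda$ commutes with everything, we may take $\beta=0$. From \eqref{def:pv},
\[
\Delta w=\dvh\Psi+\dz d,\qquad \mu\Delta_h\theta+\mu^{-1}\dz^2\theta=\crlh\Psi+\dz\Phi .
\]
Testing with $w$ and $\theta-\vartheta$ bounds $\nabla w$ and $\nabla\theta$. The definitions of $\Psi$, $\Phi$, and $d$ then bound $\dz v$, $\crlh v$, and $\dvh v$.
\end{proof}

\subsection{The potential vorticity formulation of the slow dynamics}

The kernel of $\mathcal L$ consists of the balanced fields $Z_\varphi:=(\nh^\perp\varphi,0,\mu^{-1}\dz\varphi)$. Integration by parts gives
\begin{equation}\label{pairing}
\langle U,Z_\varphi\rangle=-\int_\Omega\Phi(U)\varphi+\mu^{-1}\Bigl[\int_{\T^2}\theta\varphi\,dx\Bigr]_{z=0}^{z=h}.
\end{equation}
Thus, for $U\in\HH^1$, $\Pi U=Z_\varphi$, where $\varphi$ solves the Neumann problem
\[
\Delta_h\varphi+\mu^{-2}\dz^2\varphi=\Phi(U),\qquad \dz\varphi|_{z=0,h}=\mu\theta|_{z=0,h}.
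\]
In particular, $\Pi$ is bounded on $\HH^\alpha$ for all $\alpha\ge1$, and it preserves $\Phi$ and the wall values of $\theta$.

For smooth $U\in\HH$, apply \eqref{pairing} to $u\cdot\nabla U$ to get
\begin{gather}
b(U,U,Z_\varphi)=-\int_\Omega(u\cdot\nabla\Phi+N_1)\varphi+\mu^{-1}\Bigl[\int_{\T^2}\varphi\,v\cdot\nh\theta\,dx\Bigr]_{z=0}^{z=h},\label{bslow}\\
N_1:=\mu^{-1}\dz u\cdot\nabla\theta-\operatorname{curl}u\cdot\nabla w .\nonumber
\end{gather}
If $U$ is balanced, then $w=0$ and $\dz v=\mu\nh^\perp\theta$, so $N_1=0$. Therefore \eqref{sys:qg} is equivalent to
\begin{equation}\label{qgweak}
\frac d{dt}\langle U_g,Z\rangle+b(U_g,U_g,Z)=0\quad\text{for all }Z\in\Pi\HH^1,\qquad U_g(0)=\Pi U_\ini,
\end{equation}
which we take as its meaning for $U_g\in L^\infty(0,T;\Pi\HH^1)$. By the $L^2$ energy estimate, a solution with $\nabla U_g\in L^1(0,T;L^\infty)$ is unique in this class.

\subsection{The fast waves: Linear analysis}

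\begin{lm}\label{lm:average}
The group $E(\tau)$ is uniformly bounded on $\HH^\alpha$ for $1\le\alpha<3/2$. The limit defining $\bar b$ exists. If $V_1,V_2,V_3\in C([0,T];\HH)\cap L^\infty(0,T;\HH^1)$, then, as $\ep\to0^+$,
\[
\int_0^tb(E(t'/\ep)V_1,E(t'/\ep)V_2,E(t'/\ep)V_3)\,dt'\to\int_0^t\bar b(V_1,V_2,V_3)\,dt',
\]
and $E(t/\ep)V_1\rightharpoonup\Pi V_1$ weakly in $L^2((0,T)\times\Omega)$.
\end{lm}
\begin{proof}
Extend $v$ evenly and $w,\theta$ oddly. Then $\mathcal L$ becomes a skew-adjoint Fourier multiplier on $\T^3$, whose nonzero eigenvalues are $\pm\ii\omega(k,n)$, $n\ne0$. The field $(1-\Pi)U$ has $w=\theta=0$ on the walls. Its extension therefore lies in $H^\alpha(\T^3)$ for $\alpha<3/2$, with an equivalent norm, and $E(\tau)$ is an isometry of that space. Since $E(\tau)\Pi=\Pi$, the first claim follows.

The form $b$ is antisymmetric in its last two arguments, and $|b(U_1,U_2,U_3)|\lesssim\norm{U_1}{L^4}\norm{U_2}{H^1}\norm{U_3}{L^4}$. Hence
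\begin{equation}\label{bcont}
|b(U_1,U_2,U_3)|\le C\min_m\norm{U_m}{L^2}^{1/4}\qquad\text{on bounded subsets of }\HH^1 .
\end{equation}
The orbit $E(\tau)V$ is bounded in $\HH^1$ and almost periodic in $\HH$, with mean $\Pi V$. So the integrand defining $\bar b$ is almost periodic, and $\bar b$ exists and inherits \eqref{bcont} and the antisymmetry. The last two claims are immediate for step functions of $t$. They follow in general by approximation, using \eqref{bcont}.
\end{proof}

On $\mathbb R^2$-valued functions on $\T^3$, define
\[
R:=\nh\Delta^{-1}\dvh,\qquad S:=1+cR,\qquad \cA\phi:=(S\phi)^\perp .
\]
The symbol of $R$ is $k\otimes k/(|k|^2+n^2)$, taken to be $0$ for $k=0$. On odd functions, $\Delta^{-1}$ is the Dirichlet inverse $\Delta_D^{-1}$ on $\Omega$. Hence \eqref{eq:lin} reads $\dt\Psi+\ep^{-1}\cA\Psi=0$. The operator $S$ is symmetric, with spectrum between $1$ and $\mu^2$, and the symbol of $\cA$ satisfies $\cA^2=-\omega^2$. Put $\norm\phi S:=\langle S\phi,\phi\rangle^{1/2}$, which is equivalent to the $L^2$ norm.

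\begin{lm}\label{lm:energy}
Let $v$ be a Lipschitz horizontal field on $\T^3$. Let $\phi$ be smooth in $x$, square integrable in $z$, and satisfy $\dt\phi+v\cdot\nh\phi+\ep^{-1}\cA\phi=f$. Then
\[
\frac d{dt}\norm\phi S\lesssim\norm{\nh v}{L^\infty}\norm\phi{L^2}+\norm{\dz v}{L^\infty}\norm{R^{1/2}\phi}{L^2}+\norm f{L^2}.
\]
\end{lm}
\begin{proof}
Since $\langle S\phi,\cA\phi\rangle=0$, only the term $\langle R\phi,v\cdot\nh\phi\rangle$ needs attention. Let $\chi:=\Delta^{-1}\dvh\phi$, so that $R\phi=\nh\chi$ and $\norm{\nabla\chi}{L^2}=\norm{R^{1/2}\phi}{L^2}\le\norm\phi{L^2}$. The identity
\[
\dvh(v\cdot\nh\phi-\phi\cdot\nh v+\phi\,\dvh v)=\dvh(v\,\dvh\phi)
\]
gives
\[
\langle R\phi,v\cdot\nh\phi\rangle=\langle\nh\chi,\phi\cdot\nh v-\phi\,\dvh v\rangle+\langle v\cdot\nh\chi,\Delta\chi\rangle .
\]
After an integration by parts, the last term is $O(\norm{\nabla v}{L^\infty}\norm{\nabla\chi}{L^2}^2)$.
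\end{proof}

From now on, $L$ is the least nonnegative integer with $|c|\le4^L\ep$. Note that $1+L\lesssim\log(2/\ep)$.

\begin{lm}\label{lm:disp}
There is $l_*=l_*(\mu)\ge0$ such that, for $j\ge0$, $j+l_*\le l<L$, and every time interval $\mathcal I$ of length one,
\[
\norm{e^{-t\cA/\ep}\pi_l\Delta_j\phi}{L^4(\mathcal I;L^\infty_zL^2_x)}\lesssim2^{l/2}\gamma_l\norm{\pi_l\Delta_j\phi}{L^2},\qquad\gamma_l:=(2^{-l}+2^{l-L})^{1/4}.
\]
\end{lm}
\begin{proof}
The symbol of $e^{-\tau\cA}$ is a combination of $e^{\pm\ii\omega\tau}$ with bounded matrix coefficients. By Minkowski's inequality and symmetry, it suffices to fix $k\ne0$ with $|k|\lesssim2^j$ and to estimate
\[
f(t,z)=\sum_{2^l\le n\le2^{l+2}}f_ne^{\ii nz+\ii t\omega(k,n)/\ep}.
\]
We have
\[
\partial_n^2\omega=\frac c{2\omega}\Bigl(\partial_n^2\kappa-\frac{c(\partial_n\kappa)^2}{2\omega^2}\Bigr),\qquad
\partial_n^2\kappa=\frac{2|k|^2(3n^2-|k|^2)}{(|k|^2+n^2)^3},\qquad|\partial_n\kappa|\le\frac{2|k|^2}{n^3}.
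\]
Since $L\ge1$, we also have $|c|>4^{L-1}\ep$. So, if $l_*$ is large, $\ep^{-1}\partial_n^2\omega$ has constant sign and modulus $\gtrsim2^{2L-4l}$ on $[2^l,2^{l+2}]$.

For fixed $m$, the same is true of the second derivative of $\Theta(n):=\ep^{-1}(\omega(k,n)+\omega(k,m-n))$ on the interval where $n,m-n\in[2^l,2^{l+2}]$. The preimage of a unit interval under $\Theta$ thus consists of at most two intervals of length $\lesssim2^{2l-L}$. It contains $\lesssim1+2^{2l-L}$ lattice points.

Majorize the indicator of $\mathcal I$ by a function with compactly supported Fourier transform. Then
\begin{align*}
\int_{\mathcal I}\Bigl|\sum_nf_nf_{m-n}e^{\ii t\Theta(n)}\Bigr|^2dt
&\lesssim\sum_{\nu\in\mathbb Z}\Bigl(\sum_{\Theta(n)\in[\nu,\nu+1)}|f_nf_{m-n}|\Bigr)^2\\
&\lesssim(1+2^{2l-L})\sum_n|f_nf_{m-n}|^2 .
\end{align*}
Summing over $m$ and applying Plancherel's theorem to $f^2$ gives $\norm f{L^4_{t,z}}\lesssim(1+2^{2l-L})^{1/4}\norm{f_n}{\ell^2}$. Bernstein's inequality $\norm f{L^\infty_z}\lesssim2^{l/4}\norm f{L^4_z}$ completes the proof.
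\end{proof}

\section{Uniform-in-$\ep$ estimates for arbitrary Burger number}\label{sec:uniform}

We first consider smooth solutions. Let $\zeta$ be the initial height of a fluid particle, that is, $\dt\zeta+u\cdot\nabla\zeta=0$ and $\zeta|_{t=0}=z$. It equals $0$ and $h$ on the two walls. While $\dz\zeta>0$, we can write
\[
z=\zeta+\ep\eta(t,x,\zeta),\qquad \eta|_{t=0}=0,\qquad\eta|_{\zeta=0,h}=0 .
\]
In this section the unknowns are functions of $(t,x,\zeta)$, and the notations of section \ref{sec:prelim} refer to these variables. We write $\widetilde U$ for $U$ in the new variables when the distinction matters. A prime denotes $\partial_\zeta$, and
\[
W:=(v,w,\theta,\eta),\qquad J:=1+\ep\eta',\qquad D:=\dt+v\cdot\nh .
\]
The material derivative becomes $D$, and the Eulerian gradient becomes
\begin{equation}\label{chain}
(\nh-\ep J^{-1}\nh\eta\,\partial_\zeta,\ J^{-1}\partial_\zeta).
\end{equation}
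Set $B_1:=\eta'\nh w-w'\nh\eta$ and $B_2:=v'\cdot\nh\eta-\eta'\dvh v$. System \eqref{sys} turns into
\begin{subequations}
\begin{gather}
Dv+\ep Dw\,\nh\eta+\ep^{-1}(v^\perp+\nh p)-\mu\theta\nh\eta=0,\label{sl:v}\\
JDw+\ep^{-1}(p'-\mu J\theta)=0,\label{sl:w}\\
D\theta=-\mu w/\ep,\qquad D\eta=w/\ep,\qquad\dvh v+w'=\ep B_2 .\label{sl:rest}
\end{gather}
\end{subequations}
In particular, $\vartheta:=\theta+\mu\eta$ satisfies $D\vartheta=0$ and equals $\theta$ on the walls.

The vorticity components in these coordinates are
\[
\xi:=\nh w-v'+\ep B_1,\qquad\varpi:=\crlh v+\ep\nh^\perp w\cdot\nh\eta .
\]
Take $\nh$ of \eqref{sl:w} minus $\partial_\zeta$ of \eqref{sl:v}, and then $\crlh$ of \eqref{sl:v}. Using $D\partial g=\partial Dg-\partial v\cdot\nh g$ for each spatial derivative $\partial$, together with \eqref{sl:rest}, we find
\begin{gather*}
D\xi+\xi_i\nh v_i=(\ep^{-1}+\varpi)v'^\perp+\mu\ep^{-1}\nh\theta+\mu(\eta'\nh\theta-\theta'\nh\eta),\\
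D\varpi+(\ep^{-1}+\varpi)\dvh v=\mu\nh^\perp\theta\cdot\nh\eta,\qquad
D\eta'+(\ep^{-1}+\eta')\dvh v=0 .
\end{gather*}
Our main unknown is $\cB:=(\Xi,\Gamma,\vartheta')$, where
\[
\Xi:=\xi+\mu\nh^\perp\theta,\qquad\Gamma:=\varpi-\eta' .
\]
Since $v'^\perp+\mu\nh\theta=-\Xi^\perp+\nh^\perp w+\ep B_1^\perp$, we obtain
\begin{gather}
D\Xi+\ep^{-1}(\Xi+c\nh w)^\perp=Q,\label{eq:Xi0}\\
Q:=B_1^\perp-\xi_i\nh v_i+\varpi v'^\perp+\mu(\eta'\nh\theta-\theta'\nh\eta)-\mu\,\partial_i\theta\,\nh^\perp v_i,\nonumber\\
\begin{gathered}
D\Gamma=-\Gamma\dvh v+\mu\nh^\perp\theta\cdot\nh\eta,\\
D\vartheta'=-v'\cdot\nh\vartheta,\qquad D\nh\vartheta=-\partial_i\vartheta\,\nh v_i .
\end{gathered}\label{eq:slow}
\end{gather}
Finally, $\Delta w=\dvh\Xi+\ep(B_2'-\dvh B_1)$. Hence $\nh w=R\Xi+\ep\mathcal E$, with $\mathcal E:=\nh\Delta_D^{-1}(B_2'-\dvh B_1)$, and
\begin{equation}\label{eq:Xi}
D\Xi+\ep^{-1}\cA\Xi=F:=Q-c\,\mathcal E^\perp .
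\end{equation}
The transport in $D$ is purely horizontal. Therefore \eqref{eq:slow} and \eqref{eq:Xi} remain valid on $\T^3$ when $v$ is extended evenly in $D$, and $\cB$ and the right-hand sides are extended oddly.

\begin{prop}\label{prop:main}
Given $M,K,T>0$, there are $\ep_0>0$ and constants $C,C_q$ with the following property. Let $\ep\le\ep_0$, and consider a smooth solution on $[0,t_1]\subset[0,T]$ with $\norm{U_\ini}{H^s}\le M$. Suppose that the coordinate $\zeta$ is defined on this interval and that
\begin{equation}\label{boot}
\norm{W(t)}{\cH^a}\le K,\qquad\ep\norm{W'(t)}{L^\infty}\le1/2 .
\end{equation}
Then, on $[0,t_1]$ and for all $q<\infty$,
\begin{equation}\label{concl}
\begin{gathered}
\norm{W(t)}{\cH^\sigma}\le C_0Me^{C\sqrt t},\qquad\norm{W'(t)}X\le C,\\
\norm{W'(t)}Y\le C\log(2/\ep),\qquad\norm{W'}{L^q(0,t_1;Y)}\le C_q .
\end{gathered}
\end{equation}
The constant $C_0$ does not depend on $M,K,T$.
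\end{prop}

In the proof, $C$ may depend on $M,K,T$, but never on $\ep$ or $t_1$. Put
\[
\fX:=\norm\cB X,\qquad\fY:=\norm\cB Y,\qquad I(t):=1+\int_0^t(\fX+\fY)\,dt' .
\]
At $t=0$ we have $\cB\in H^{s-1}\subset G$, so $\fX(0)+\fY(0)\lesssim M$. We bound the sources, then $\fX$, then $\fY$, and then the top horizontal derivatives.

\subsection*{Estimates for the source terms}

By \eqref{boot} and Lemma \ref{lm:product},
\[
\norm{W,\nh W}G+\norm{W,\nh W}{\infty,r}\lesssim K .
\]
The vertical derivatives are given by
\begin{gather*}
\eta'=\varpi-\Gamma,\qquad\theta'=\vartheta'-\mu\eta',\\
v'=\mu\nh^\perp\theta+\nh w-\Xi+\ep B_1,\qquad w'=-\dvh v+\ep B_2 .
\end{gather*}
Apply \eqref{product} to $B_1$ and $B_2$, use \eqref{boot}, and absorb the terms carrying a factor $\ep K$. For small $\ep_0$ this gives
\begin{equation}\label{Wprime}
\norm{W'}X\le C(1+\fX),\qquad\norm{W'}Y\le C(1+\fY).
\end{equation}

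Let $\mathcal Q$ be any of $B_1$, $B_2$, $Q$, $\nh^\perp w\cdot\nh\eta$, or the right-hand sides in \eqref{eq:slow}. It is a polynomial in $\nh W$ and $W'$ with bounded coefficients and no constant term. The essential point is that \emph{each monomial contains at most one factor of $W'$}. Thus \eqref{product}, \eqref{Wprime}, and \eqref{moser} at each height yield
\begin{equation}\label{source}
\begin{gathered}
\norm{\mathcal Q}X+\norm{\mathcal Q}Y\le C(1+\fX+\fY),\\
\norm{\mathcal Q}{2,\beta}\le C(1+\norm{W'}{L^\infty})\norm W{\cH^\beta},\qquad\beta\in\{a,\sigma\}.
\end{gathered}
\end{equation}
The energy estimate for the Dirichlet problem gives $\norm{\mathcal E}{\cH^{\beta-1}}\lesssim\norm{B_1,B_2}{2,\beta}$. Since $\cH^{a-1}=G\subset X\cap Y$, the bounds \eqref{source} hold for $F$ as well. Also, \eqref{boot} and \eqref{source} imply
\begin{equation}\label{Ba}
\norm\cB{2,a}\le C .
\end{equation}

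\subsection*{Estimates for the vertical differences}

For $0<y\le h$, let $m_y:=\Lambda^r(1+y\Lambda)^{-1/2}$ and $\phi:=m_y\delta_y\Xi$. Then
\[
D\phi+\ep^{-1}\cA\phi=m_y\delta_yF+[v\cdot\nh,m_y]\delta_y\Xi-m_y\bigl(\delta_yv\cdot\nh\Xi(\cdot,\cdot+y)\bigr).
\]
In $L^2$, the first term on the right is at most $y^{1/2}\norm FX$. The second is at most $Cy^{1/2}\fX$, by Lemma \ref{lm:comm} with $\beta=r$. Since $m_y\le y^{-1/2}\Lambda^{a-1}$, \eqref{moser} and \eqref{Ba} bound the third by
\[
Cy^{-1/2}\cdot y\,\bigl(\norm{v'}{L^\infty}\norm\Xi{2,a}+\norm{v'}{2,a}\norm\Xi{L^\infty}\bigr)\le Cy^{1/2}(1+\fY).
\]
Next, $\kappa^{1/2}|e^{\ii ny}-1|\lesssim y^{1/2}|k|^{1/2}$, so $\norm{R^{1/2}\phi}{L^2}\lesssim y^{1/2}\norm\Xi{2,a}\le Cy^{1/2}$. Also $\norm\phi{L^2}\le y^{1/2}\fX$. Lemma \ref{lm:energy} therefore gives
\[
\frac d{dt}\norm\phi S\le Cy^{1/2}(1+\fX+\fY).
\]
Separating the frequencies $y\langle k\rangle\le1$ and $y\langle k\rangle>1$, we get $\norm{\delta_y\Xi}{2,r}\lesssim\norm\phi{L^2}+y^{1/2}\norm\Xi{2,a}$. The same argument, with the plain $L^2$ energy estimate, applies to $\Gamma$ and $\vartheta'$. Consequently,
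\begin{equation}\label{est:X}
\fX(t)\le CI(t).
\end{equation}

\subsection*{The Lipschitz estimate}

For $j\ge0$, put $l_j:=L+2j$ and split
\[
\Xi_j^\lo:=P_{l_j}\Delta_j\Xi,\qquad\Xi_j^\hi:=(1-P_{l_j})\Delta_j\Xi .
\]
For $j=-1$, replace $P_{l_j}$ by $0$, and recall that $R\Delta_{-1}=0$.

\smallskip
\emph{High vertical frequencies.} From \eqref{eq:Xi},
\begin{align*}
D\Xi_j^\hi+\ep^{-1}(\Xi_j^\hi)^\perp={}&-c\ep^{-1}(R\Xi_j^\hi)^\perp-[v\cdot\nh,P_{l_j}]\Delta_j\Xi\\
&+(1-P_{l_j})\bigl(\Delta_jF+[v\cdot\nh,\Delta_j]\Xi\bigr).
\end{align*}
We estimate the right-hand side in $L^\infty_\zeta L^2_x$. On the range of $\pi_l\Delta_j$, the $L^2$ norm of $R$ is $O(4^{j-l})$. By Bernstein's inequality and \eqref{blocks}, the first term is at most
\[
C\,4^L\sum_{l\ge l_j}4^{j-l}2^{-jr}\fX\le C2^{-jr}\fX .
\]
We have $\norm{\delta_yv}{L^\infty}\lesssim|y|^{1/2}\norm{v'}{2,a}$, and $P_{l_j}$ is a convolution at scale $2^{-l_j}$. So the second term is at most
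\[
C2^{-l_j/2}2^j\norm{\Delta_j\Xi}{\infty,0}\le C2^{-j\rho}\fY .
\]
By \eqref{source} and Lemma \ref{lm:comm}, the third is at most $C2^{-j\rho}(1+\fX+\fY)$.

Now perform the $L^2(\T^2)$ energy estimate at each fixed height. The rotation drops out, and the term with $\dvh v$ contributes at most $C2^{-j\rho}\fY$. The blocks $\Delta_j\Gamma$ and $\Delta_j\vartheta'$ are treated in the same way, without splitting. We conclude that
\begin{equation}\label{est:hi}
\sup_j2^{j\rho}\norm{\Xi_j^\hi(t)}{\infty,0}+\norm{\Gamma(t),\vartheta'(t)}Y\le CI(t).
\end{equation}

\smallskip
\emph{Low vertical frequencies.} Write $\Xi_j^\lo=P_0\Delta_j\Xi+\sum_{0\le l<l_j}\pi_l\Delta_j\Xi$. By \eqref{blocks} and \eqref{est:X}, each term is at most $C2^{-jr}I(t)$ in $L^\infty(0,t;L^\infty_\zeta L^2_x)$. Since $r>\rho$, this and \eqref{est:hi} give
\begin{equation}\label{est:log}
\fY(t)\le C(1+L)I(t).
\end{equation}
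To remove the factor $L$, regard the transport as a source:
\begin{equation}\label{eq:duh}
\dt\Xi+\ep^{-1}\cA\Xi=\mathcal F:=F+\Xi\,\dvh v-\partial_i(v_i\Xi).
\end{equation}
Since $r>1$, \eqref{blocks}, \eqref{product}, and \eqref{source} show that
\begin{equation}\label{est:calF}
\norm{P_0\mathcal F}{L^2}+2^{l/2}\norm{\pi_l\mathcal F}{L^2}\le C(1+\fX+\fY).
\end{equation}
For $j+l_*\le l<L$, Duhamel's formula and Lemma \ref{lm:disp} now yield
\[
\norm{\pi_l\Delta_j\Xi}{L^4(0,t;L^\infty_\zeta L^2_x)}\le C\gamma_lI(t).
\]
Let $q$ be so large that $(1-4/q)r>\rho$. Interpolation with the $L^\infty_t$ bound gives
\[
\norm{\pi_l\Delta_j\Xi}{L^q(0,t;L^\infty_\zeta L^2_x)}\le C\gamma_l^{4/q}2^{-jr(1-4/q)}I(t).
\]
The sum $\sum_{0\le l<L}\gamma_l^{4/q}$ is bounded independently of $L$. At most $3j+l_*+1$ terms of $\Xi_j^\lo$ lie outside the range $j+l_*\le l<L$, and for these we use the $L^\infty_t$ bound. Multiply by $2^{j\rho}$, sum over $j$, and add \eqref{est:hi}. This proves
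\begin{equation}\label{est:Y}
\norm\fY{L^q(0,t)}\le C_qI(t)
\end{equation}
for large $q$, and hence for all $q<\infty$.

Set $I(t):=1$ for $t<0$. By \eqref{est:X} and \eqref{est:Y}, $I(t)-I(t-\delta)\le C\delta^{1/2}I(t)$. Choosing $C\delta^{1/2}=1/2$ and iterating gives $I(t_1)\le C$. Therefore
\begin{equation}\label{est:XY}
\fX\le C,\qquad\fY\le C\log(2/\ep),\qquad\norm\fY{L^q(0,t_1)}\le C_q .
\end{equation}
With \eqref{Wprime}, this proves the last three bounds in \eqref{concl}.

\subsection*{Estimates for the horizontal derivatives}

Define
\[
\mathfrak E:=\norm{\Lambda^\sigma\Xi}S+\norm{\Gamma,\nabla\vartheta}{2,\sigma}+\norm{U_\ini}{L^2},
\]
so that $\mathfrak E(0)\lesssim M$. With flat derivatives in $(x,\zeta)$,
\[
\Psi(\widetilde U)=\Xi-\ep B_1,\qquad\Phi(\widetilde U)=\Gamma+\mu^{-1}\vartheta'-\ep\nh^\perp w\cdot\nh\eta,\qquad d=\ep B_2 .
\]
The $L^2$ norm of $U$ is conserved, $1/2\le J\le3/2$, and $\eta=(\vartheta-\theta)/\mu$ vanishes on the walls. Lemma \ref{lm:divcurl}, Poincar\'e's inequality, and \eqref{source} thus give
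\[
\norm W{\cH^\sigma}\le C_1\mathfrak E+C\ep\log(2/\ep)\norm W{\cH^\sigma},
\]
where $C_1$ is independent of $M,K,T$. For small $\ep_0$, it follows that $\norm W{\cH^\sigma}\le2C_1\mathfrak E$.

Apply $\Lambda^\sigma$ to \eqref{eq:slow} and \eqref{eq:Xi}. Lemma \ref{lm:comm} with $\beta=\sigma\le r+1$, Lemma \ref{lm:energy}, and \eqref{source} give
\[
\frac d{dt}\mathfrak E\le C(1+\fY)\mathfrak E .
\]
Since $\int_0^t(1+\fY)\le C\sqrt t$, the first bound in \eqref{concl} follows. Proposition \ref{prop:main} is proved.

\subsection*{Closing the estimates}

Decrease $\ep_0$ so that $\ep\norm{W'}{L^\infty}\le1/4$ holds initially and is also implied by \eqref{concl}. By \eqref{chain}, the Eulerian gradient satisfies $\norm{\nabla U}{L^\infty}\le C(1+\norm{W'}{L^\infty})$. Hence, under \eqref{boot}, neither the smooth solution nor the coordinate can break down. We record the consequence:
\begin{equation}\label{exit}
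\begin{gathered}
\text{if $K>C_0M$ and $\ep\le\ep_0$, then \eqref{boot} and \eqref{concl} hold until time $T$,}\\
\text{or until the first time at which $\norm W{\cH^a}=K$.}
\end{gathered}
\end{equation}
Apply this with $K=2C_0M$ and $T=1$, and then choose $T\le1$ with $e^{C\sqrt T}<2$. By \eqref{concl}, the value $K$ is not reached on $[0,T]$. This gives the Lipschitz bound in \eqref{est:main}.

For the Sobolev bound, let $0<\nu<1/2$. Then $\nabla W$ is bounded in $H^\nu$, while $\nh W$ and $\ep W'$ are bounded in $L^\infty$. The Gagliardo seminorm of $H^\nu$ satisfies $[fg]\le\norm f{L^\infty}[g]+\norm g{L^\infty}[f]$, and $[J^{-1}]\le4\ep[\eta']$. So the result of applying \eqref{chain} to $\widetilde U$ is bounded in $H^\nu$. The change of variables is uniformly bi-Lipschitz and therefore preserves $H^\nu$. Thus $U$ is bounded in $H^{1+\nu}$. For later use we also note that
\begin{equation}\label{close}
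\norm{\widetilde U-U}{L^\infty(\Omega)}\le\ep\norm\eta{L^\infty}\norm{\dz U}{L^\infty}\le C\ep\log(2/\ep).
\end{equation}

A general datum in $\HH^s$ is approximated in $H^s$ by smooth ones. For fixed $\ep$, the corresponding solutions are bounded in $L^\infty(0,T;H^s)$ by the classical theory, and they are Cauchy in $C([0,T];L^2)$ by the energy estimate. Their limit is the solution, and it inherits \eqref{est:main}. For $\ep\in[\ep_0,1]$, the classical theory gives the result after decreasing $T$. Theorem \ref{thm:uniform} is proved.

\section{Convergence theory}\label{sec:conv}

\subsection{Part 1, compactness and uniqueness}\label{sec:compact}

We allow the data and the time intervals to vary, since this is needed in section \ref{sec:life}.

\begin{lm}\label{lm:conv}
Let $U_m$ solve \eqref{sys} on $[0,t_m]$ with $\ep=\ep_m\to0$. Suppose that $t_m\to t_*$, that $U_m(0)\to U_\ini$ in $L^2$, and that $U_m$ is bounded in $L^\infty_tH^1\cap L^2_tW^{1,\infty}$. Then \eqref{sys:limit} has exactly one solution $V$ on $[0,t_*]$. The functions $V_m:=E(-t/\ep_m)U_m$, continued as constants for $t>t_m$, converge to $V$ in $C([0,t_*];\HH)$, and $V_m(t_m)\to V(t_*)$.
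\end{lm}
\begin{proof}
By Lemma \ref{lm:average}, $V_m$ is bounded in $L^\infty_t\HH^1$. On $[0,t_m]$, the derivative $\dt V_m=-E(-t/\ep_m)\mathbb P(u_m\cdot\nabla U_m)$ is bounded in $L^2_t\HH$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly in $\HH$ to some $V$. Write $E_m:=E(t/\ep_m)$. For $Z\in\HH^1$,
\[
\frac d{dt}\langle V_m,Z\rangle+b(E_mV_m,E_mV_m,E_mZ)=0 .
\]
By \eqref{bcont} and Lemma \ref{lm:average}, $V$ solves \eqref{sys:limit}.

Let $V^\sharp$ be another solution, and put $Z:=V^\sharp-V$. Then $\dt Z$ is bounded in the dual of $\HH^1$, so the energy identity is valid. Since $\bar b(V^\sharp,Z,Z)=0$, Lemma \ref{lm:average} and \eqref{bcont} give, for $t<t_*$,
\begin{align*}
\tfrac12\norm{Z(t)}{L^2}^2&=-\int_0^t\bar b(Z,V,Z)\,dt'=-\lim_{m\to\infty}\int_0^tb(E_mZ,U_m,E_mZ)\,dt'\\
&\le\int_0^tg\,\norm Z{L^2}^2\,dt' ,
\end{align*}
where $g$ is a weak $L^2$ limit point of $\norm{\nabla U_m}{L^\infty}$. Gronwall's inequality gives $Z=0$. By uniqueness, the whole sequence converges.
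\end{proof}

Under the assumptions of Theorem \ref{thm:conv}, Lemma \ref{lm:conv} applies to every sequence $\ep_m\to0$. Interpolation with \eqref{est:main} and Lemma \ref{lm:average} then give all the convergences stated there. It remains to identify $\Pi V$.

\subsection{Part 2, the averaged nonlinearity}\label{sec:nonlin}

The next lemma is the channel version of the decoupling found in \cite{EM}. It rests on Ertel's conservation law.

\begin{lm}\label{lm:decouple}
For $V\in\HH^1$ and $Z\in\Pi\HH^1$, one has $\bar b(V,V,Z)=b(\Pi V,\Pi V,Z)$.
\end{lm}
\begin{proof}
By density, let $V$ and $Z=Z_\varphi$ be smooth, and apply \eqref{bslow} to $U=E(\tau)V$. Since $\Pi U=\Pi V$, the function $\Phi(U)$ and the wall values of $\theta$ are those of $\Pi V$ for every $\tau$. The terms of \eqref{bslow} that contain them are bounded linear functionals of $u\in H^1$. Their mean in $\tau$ is therefore obtained by replacing $U$ with $\Pi V$.

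Along the linear flow, $\partial_\tau\operatorname{curl}u=\dz u+\mu\nabla\theta\times e_3$ and $\partial_\tau\nabla\theta=-\mu\nabla w$. Hence
\[
\mu N_1=\partial_\tau(\operatorname{curl}u\cdot\nabla\theta).
\]
The product on the right is bounded in $L^1(\Omega)$ uniformly in $\tau$, so $N_1$ has mean zero. Since $N_1$ also vanishes for $\Pi V$, the lemma follows.
\end{proof}

Thus $\Pi V$ solves \eqref{qgweak}, which completes the proof of Theorem \ref{thm:conv}.

\begin{remark}\label{rk:zero}
For solutions of \eqref{sys}, the same computation gives $\mu N_1=\ep(\dt+u\cdot\nabla)(\operatorname{curl}u\cdot\nabla\theta)$. By \eqref{est:main}, $N_1\to0$ in the sense of distributions. For $\mu=1$, this $N_1$ is the term so denoted in \cite{BLT}, whose weak limit is the resonance term $N_\Phi$. Hence $N_\Phi\equiv0$.
\end{remark}

\subsection{Part 3, the life span}\label{sec:life}

\subsubsection*{Case (b)}

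Let $V$ be the given solution. Decrease $a$ so that \eqref{def:exponents} holds, and fix $M>\norm{U_\ini}{H^s}$. By Lemma \ref{lm:decouple} and uniqueness for \eqref{qgweak}, $\Pi V$ is the given solution $U_g\in L^\infty(0,T;H^s)$. Let $\vartheta_*\in L^\infty(0,T;H^s)$ solve
\[
\dt\vartheta_*+v_g\cdot\nh\vartheta_*=0,\qquad\vartheta_*(0)=\theta_\ini .
\]
The group $E(\tau)$ commutes with $\Lambda$, so it is uniformly bounded on $\HH\cap\cH^a$. We can therefore choose $K>C_0M$ and $K'<K$ such that, for all $\tau\in\mathbb R$ and $t\in[0,T]$,
\begin{equation}\label{chooseK}
\bigl\lVert\bigl(E(\tau)V(t),\ \mu^{-1}(\vartheta_*(t)-[E(\tau)V(t)]_\theta)\bigr)\bigr\rVert_{\cH^a}\le K' .
\end{equation}
Here $[\,\cdot\,]_\theta$ denotes the last component.

\smallskip
\noindent\emph{Claim.} There are $\delta,\ep_1>0$ such that \eqref{boot} and \eqref{concl} hold on $[0,T]$ for all $\ep\le\ep_1$ and all smooth data that have $H^s$ norm at most $M$ and lie within $L^2$ distance $\delta$ of $U_\ini$.

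\smallskip
Suppose not. By \eqref{exit}, there are $\ep_m\to0$, smooth data $U_m(0)\to U_\ini$ in $L^2$, and times $t_m\to t_*\le T$ such that \eqref{boot} and \eqref{concl} hold on $[0,t_m]$ and
\[
\norm{W_m(t_m)}{\cH^a}=K .
\]
The fields $W_m(t)$ are bounded in $H^{5/4}$, so they lie in a compact subset of $H^1$. They are also bounded in $\cH^\sigma$ with $\sigma>a$. By interpolation, they lie in a compact subset of $\cH^a$. After extracting a subsequence, $W_m(t_m)\to W_*$ in $\cH^a$, and $\norm{W_*}{\cH^a}=K$.

On the other hand, Lemma \ref{lm:conv} and \eqref{close} give
\[
\widetilde U_m(t_m)-E(t_m/\ep_m)V(t_*)\to0\quad\text{in }L^2,
\]
and, by Lemma \ref{lm:average}, $\widetilde v_m\rightharpoonup v_g$. The functions $\vartheta_m$ satisfy $\dt\vartheta_m+\widetilde v_m\cdot\nh\vartheta_m=0$. They are thus equicontinuous in $L^2$ with values in a compact subset of $H^1$, so they have limit points in $C_tH^1$. Every limit point solves the equation of $\vartheta_*$, and hence $\vartheta_m(t_m)\to\vartheta_*(t_*)$.

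Since $\mu\eta_m=\vartheta_m-\widetilde\theta_m$, the field $W_*$ is an $L^2$ limit of the fields in \eqref{chooseK}. By weak lower semicontinuity, $\norm{W_*}{\cH^a}\le K'<K$, a contradiction. The claim is proved, and the approximation argument at the end of section \ref{sec:uniform} settles case (b).

\subsubsection*{Case (a)}

We first show that the limit system is linear in the fast part. For a field in $(1-\Pi)\HH^1$, the Fourier series of the extension converges in $H^1$. Nonresonance thus implies that $\bar b$ vanishes on three such fields. It also vanishes on two balanced fields and one such field. By Lemma \ref{lm:decouple}, $V=U_g+V_f$, with $\Pi V_f=0$, solves \eqref{sys:limit} if and only if $U_g$ solves \eqref{qgweak}, $V_f(0)=(1-\Pi)U_\ini$, and
\begin{equation}\label{fastlinear}
\frac d{dt}\langle V_f,Z\rangle+\bar b(U_g,V_f,Z)+\bar b(V_f,U_g,Z)=0,\qquad Z\in(1-\Pi)\HH^1 .
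\end{equation}

In particular, $U_g$ itself solves the limit system with datum $\Pi U_\ini$, and it satisfies (b). Apply the claim to this datum, with $M>\norm{\Pi U_\ini}{H^s}$. For small $\lambda>0$, the claim covers all smooth data sufficiently close in $H^s$ to
\[
\Pi U_\ini+\lambda(1-\Pi)U_\ini .
\]
Take such data converging to this field, and let $\ep_m\to0$. Lemma \ref{lm:conv} gives a solution $U_g+V_f$ of the limit system on $[0,T]$ with that datum. By \eqref{close}, it is the $L^2$ limit of $E(-t/\ep_m)\mathbb P\widetilde U_m$. These fields are bounded in $\cH^\sigma$ by \eqref{concl}, because $\mathbb P$ and $E(\tau)$ are bounded on $H^1$ and commute with $\Lambda$. Hence $V_f\in L^\infty(0,T;\cH^\sigma)$.

Since \eqref{fastlinear} is linear, $U_g+\lambda^{-1}V_f$ solves \eqref{sys:limit} with datum $U_\ini$. So (b) holds, and Theorem \ref{thm:life} is proved.

\section{Growth of the Sobolev norms}\label{sec:layer}

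We prove Theorem \ref{thm:layer}. The idea is to filter $\Xi$ at the frequency $1/\ep$. The result is of order one on the wall but small in $L^2$.

Let $\ep$ be small, so that the estimates of section \ref{sec:uniform} hold on $[0,T]$. A subscript $k$ denotes a horizontal Fourier coefficient. Choose $k\ne0$ such that $\Psi(U_\ini)_k\ne0$ at $z=0$. Constants may now depend on $k$ and on the datum.

\smallskip
\emph{The wall.} On $\zeta=0$ we have $\nh w=0$. Hence \eqref{eq:Xi0} gives
\[
\dt\Xi_k+\ep^{-1}\Xi_k^\perp=O(1+\fY)\qquad\text{at }\zeta=0 .
\]
Let $\psi_\pm$ be the components of $\Xi_k(t,0)$ in the eigenspaces of the rotation $\perp$ with eigenvalues $\pm\ii$. By \eqref{est:XY},
\[
e^{\pm\ii t/\ep}\psi_\pm(t)=\psi_\pm(0)+O(\sqrt t).
\]
Fix a sign with $\psi_\pm(0)\ne0$. Choose $\beta\in C_c^\infty(0,t_0)$ with $\beta\ge0$ and $\int\beta=1$, supported close to $0$ and independent of $\ep$. Then
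\[
g(\zeta):=\int\beta(t)e^{\pm\ii t/\ep}\Xi_k(t,\zeta)\,dt\qquad\text{satisfies}\qquad|g(0)|\ge\tfrac12|\psi_\pm(0)| .
\]

\smallskip
\emph{The interior.} Integrating \eqref{eq:duh} by parts in time gives
\[
(\cA\mp\ii)g=\ep\int e^{\pm\ii t/\ep}(\dot\beta\,\Xi_k+\beta\mathcal F_k)\,dt .
\]
Since $(\cA-\ii)(\cA+\ii)=-c\kappa$, with $c\ne0$ and $k\ne0$, the symbol of $(\cA\mp\ii)^{-1}$ is $O(\langle n\rangle^2)$. Combine this with \eqref{blocks}, \eqref{est:calF}, and \eqref{est:XY}. We get
\[
\norm{P_0g}{L^2}\le C\ep,\qquad\norm{\pi_lg}{L^2}\le C2^{-l/2}\min\{1,4^l\ep\}.
\]
Summing over $l$ yields $\norm g{L^2}\le C\ep^{1/4}$.

\smallskip
\emph{Return to the Eulerian variables.} By \eqref{chain} and \eqref{concl},
\[
\Psi(U^\ep)(t,x,z)=\Xi(t,x,\zeta(t,x,z))+O(\ep\log^2(2/\ep))
\]
uniformly on $\overline\Omega$. We also have $|\zeta-z|\le C\ep$, and the maps $z\mapsto z+\lambda(\zeta-z)$, $0\le\lambda\le1$, have derivatives bounded above and below. Take $2^l\approx\ep^{-1}$. By \eqref{blocks},
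\[
\norm{\Xi(t,x,\zeta(t,x,z))-\Xi(t,x,z)}{L^2}\le C\norm{(1-P_l)\Xi}{L^2}+C\ep\norm{\partial_\zeta P_l\Xi}{L^2}\le C\ep^{1/2}.
\]
Define $g^E$ in the same way as $g$, with $\Psi(U^\ep)$ in place of $\Xi$. Then $|g^E(0)|\ge1/C$ and $\norm{g^E}{L^2(0,h)}\le C\ep^{1/4}$ for small $\ep$.

Let $\nu:=\alpha-1>1/2$. The interpolation inequality on $(0,h)$,
\[
|g^E(0)|\lesssim\norm{g^E}{L^2}^{1-1/(2\nu)}\norm{g^E}{H^\nu}^{1/(2\nu)},
\]
now gives
\[
\ep^{-(2\alpha-3)/4}\le C\norm{g^E}{H^\nu(0,h)}\le C\int_0^{t_0}\norm{U^\ep(t)}{H^\alpha}\,dt .
\]
This proves Theorem \ref{thm:layer}.

\end{document}
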